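# Structure-independent bounds on crystalline color superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quark matter with mismatched Fermi spheres may form a crystalline color superconductor. The free energy of this phase has been computed only for selected structures, mostly by uncontrolled approximations. Here bounds are derived that hold for every spatial modulation and to all orders in the gap, within weak-coupling mean field theory. For two flavors the crystalline window is shown to lie within $2/\pi\le\delta\mu/\Delta_{\rm 2SC}\le1.336$, and the condensation energy and the gap are bounded in closed form. For neutral three-flavor matter no crystal is favored above $M_s^2/\mu=13.46\,\Delta_{\rm CFL}$. At $M_s^2/\mu=8\Delta_{\rm CFL}$ a crystal of $ud$ and $us$ pairs gains at most $0.155$ of the color-flavor locked condensation energy, against about $0.35$ in the Ginzburg-Landau approximation. Published two- and three-flavor solutions violate these bounds.

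## I. INTRODUCTION

When the Fermi momenta of two species differ by $2\delta\mu$, pairing with nonzero total momentum can outlive homogeneous pairing (Fulde and Ferrell, 1964; Larkin and Ovchinnikov, 1964). The range of $\delta\mu$ in which this happens is called the LOFF window. The corresponding state of quark matter was proposed by Alford, Bowers and Rajagopal (2001) and has been reviewed by Anglani *et al.* (2014). Its gap matrix is

$$
\Delta^{\alpha\beta}_{ij}(\mathbf x)=\sum_{I=1}^3\Delta_I(\mathbf x)\,\varepsilon^{\alpha\beta I}\epsilon_{ijI},\qquad 
\Delta_I(\mathbf x)=\sum_{\mathbf q}\Delta_{I,\mathbf q}\,e^{2i\mathbf q\cdot\mathbf x},\tag{1}
$$

where $I=1,2,3$ refers to $ds$, $us$ and $ud$ pairs.

For two flavors, a single plane wave survives up to $\delta\mu_{\rm FF}=0.754\,\Delta_{\rm 2SC}$, where $\Delta_{\rm 2SC}$ is the homogeneous gap at zero mismatch. For true crystals the estimates disagree. The sextic Ginzburg-Landau (GL) expansion of Bowers and Rajagopal (2002) puts the end of the body-centered cubic (bcc) phase at $3.6\,\Delta_{\rm 2SC}$. The smearing procedure of Casalbuoni *et al.* (2004) gives $1.22\,\Delta_{\rm 2SC}$ for bcc and $1.32\,\Delta_{\rm 2SC}$ for the face-centered cube (fcc). The numerical studies of Mora and Combescot (2005) and of Cao, He and Zhuang (2015) find about $0.78\,\Delta_{\rm 2SC}$ for bcc.

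For three flavors the reference result is still the sextic GL analysis of Rajagopal and Sharma (2006). They find two structures, CubeX and 2Cube45z, favored for

$$
2.9\,\Delta_{\rm CFL}<M_s^2/\mu<10.4\,\Delta_{\rm CFL},\tag{2}
$$

with condensation energies of one third to one half of that of the color-flavor locked (CFL) phase. The expansion is not controlled for these structures. It has been regarded as conservative, because it underestimates the condensation energy of a two-plane-wave state (Mannarelli, Rajagopal and Sharma, 2006).

Even an exact calculation for a given ansatz can only show that pairing is *at least* so strong, since a better structure may exist. We are not aware of a result in the opposite direction. The rigorous studies of imbalanced pairing by Freiji, Hainzl and Seiringer (2012) and by Lemm and Roos (2026) concern translation-invariant states. Deuchert *et al.* (2018) allow periodic states but have no mismatch.

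In this paper we bound the free energy from below for all functions $\Delta_I(\mathbf x)$ at once. We obtain:

1. A largest mismatch beyond which unpaired matter is the ground state, Eqs. (12) and (24).
2. A mismatch below which homogeneous two-flavor pairing is the ground state, Eq. (20).
3. Upper limits on the condensation energy and on the gap, Eqs. (18) and (31).

The framework is the one behind Eq. (2): a Nambu-Jona-Lasinio model in the mean field approximation, at zero temperature and at leading order in weak coupling, $\delta\mu,\Delta,|\mathbf q|\ll\mu$. We make no further approximation. The numbers quoted for our bounds are values of closed formulas.

Section II treats two flavors, with tools set up for a general gap matrix. Section III treats three flavors and tests the GL approximation. Section IV comments on compact stars, and Sec. V concludes.

## II. THE TWO-FLAVOR INHOMOGENEOUS PHASES

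### A. Free energy of a generic structure

We take the sums in Eq. (1) to be finite, with arbitrary wave vectors and complex amplitudes. No constant below depends on the number of waves. The bounds therefore extend to any limit of such sums in which the free energy converges.

The Nambu-Gorkov Hamiltonian splits into blocks

$$
H=\begin{pmatrix}\xi-\delta&V(\mathbf x)\\V^\dagger(\mathbf x)&-\xi+\delta'\end{pmatrix},\qquad \xi=|\mathbf p|-\mu .\tag{3}
$$

Here $V$ is a submatrix of the gap matrix, with Fourier components $V_{ij,\mathbf q}$. The diagonal matrices $\delta$ and $\delta'$ contain the shifts $\mu_i-\mu$ of the particles and holes in the block. Let $H_0$ be the block with $V=0$, and let $S=\sum_{ij,\mathbf q}|V_{ij,\mathbf q}|^2$ be the space average of ${\rm tr}\,V^\dagger V$. After trading the coupling constant for $\Delta_{\rm 2SC}$, the free energy relative to unpaired matter is

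$$
\Omega-\Omega_n=\frac{\mu^2}{2\pi^2}\sum_{\rm blocks}W,\qquad
W=S\ln\frac{2\Lambda}{\Delta_{\rm 2SC}}-\frac{\pi^2}{\mu^2\mathcal V}{\rm Tr}\big(|H|-|H_0|\big),\tag{4}
$$

where $\mathcal V$ is the volume and $\Lambda$ is the cutoff on $|\xi|$. In weak coupling,

$$
\frac1{\mathcal V}\sum_{\mathbf p}\to\frac{\mu^2}{2\pi^2}\int d\xi\,\langle\cdots\rangle_{\mathbf v},
$$

where the bracket averages over the unit Fermi velocity $\mathbf v$. The component $V_{ij,\mathbf q}$ then connects two levels which, after a shift of $\xi$, have energies

$$
a=w+\xi,\qquad b=w-\xi,\qquad w=\mathbf q\cdot\mathbf v-\tfrac12(\delta_i-\delta'_j).\tag{5}
$$

For two flavors only $\Delta_3\equiv\Delta$ is present. There are four blocks with scalar $V=\pm\Delta(\mathbf x)$ and $\delta=-\delta'=t$, two for each of the values $t=\pm\delta\mu$. Calling $W(t)$ the contribution of one such block,

$$
\Omega-\Omega_n=\frac{2\mu^2}{\pi^2}\overline W,\qquad \overline W=\tfrac12\big[W(\delta\mu)+W(-\delta\mu)\big].\tag{6}
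$$

The homogeneous 2SC phase has $\overline W=\delta\mu^2-\Delta_{\rm 2SC}^2/2$.

### B. Upper end of the LOFF window

We first prove a matrix inequality. Let $A$ and $B$ be Hermitian, with eigenvalues $a_k$ and $b_l$, and let $V_{kl}$ be the elements of $V$ between their eigenvectors. For

$$
H=\begin{pmatrix}A&V\\V^\dagger&B\end{pmatrix},\qquad H_0=\begin{pmatrix}A&0\\0&B\end{pmatrix},
$$

one has

$$
\tfrac12{\rm Tr}\big(|H|-|H_0|\big)\le\sum_{k,l}\frac{|V_{kl}|^2}{\kappa(a_k,b_l)},\qquad
\kappa(a,b)=\begin{cases}|a|+|b|,&ab\le0,\\[2pt] \big(\sqrt{|a|}+\sqrt{|b|}\big)^2,&ab>0.\end{cases}\tag{7}
$$

*Proof:* We use the Hilbert-Schmidt norm. Let $\Pi$ be an orthogonal projector with upper right block $Z$, and let $J={\rm diag}(F,-G)$ with $F$ and $G$ Hermitian. Then

$$
{\rm Tr}\,J^2\Pi=\|J\Pi\|^2\ge\|(1-\Pi)J\Pi\|^2=\tfrac12\|[J,\Pi]\|^2\ge\|FZ+ZG\|^2.\tag{8}
$$

The last step keeps only the two off-diagonal blocks of the commutator.

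Write $X=X_+-X_-$ for the positive and negative parts of a Hermitian matrix. Let $P$ project on the negative eigenvalues of $H$, and let $Z$ be its upper right block. Since ${\rm Tr}H={\rm Tr}H_0$,

$$
\tfrac12{\rm Tr}\big(|H|-|H_0|\big)=-2{\rm Re}\,{\rm Tr}\,V^\dagger Z-{\rm Tr}\,(H_0)_+P-{\rm Tr}\,(H_0)_-(1-P).
$$

Apply Eq. (8) to $\Pi=P$ with $F=\sqrt{A_+}$ and $G=\sqrt{B_+}$. Apply it again to $\Pi=1-P$ with $F=\sqrt{A_-}$ and $G=\sqrt{B_-}$. The last two traces then add up to at least $\sum\kappa(a_k,b_l)|Z_{kl}|^2$. Finally, $2|V_{kl}||Z_{kl}|-\kappa|Z_{kl}|^2\le|V_{kl}|^2/\kappa$. Q.E.D.

The terms with $ab<0$ in Eq. (7) are exactly second-order perturbation theory. The terms with $ab>0$ belong to the blocking region, and they bound all higher orders together.

The zero-temperature form of the relative entropy inequality (Frank *et al.*, 2012) gives the weaker kernel $|a|+|b|$ for all pairs. The kernel in Eq. (7) cannot be increased: for $2\times2$ matrices with $a,b>0$, equality holds at $V=(ab)^{1/4}(\sqrt a+\sqrt b)$.

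We now insert the energies (5). For $|\xi|>|w|$ one has $\kappa=2|\xi|$, and otherwise $\kappa=2|w|+2\sqrt{w^2-\xi^2}$. Hence

$$
\int_{-\Lambda}^{\Lambda}\frac{d\xi}{\kappa}=\ln\frac{\Lambda}{|w|}+\int_0^{\pi/2}\frac{\cos\phi\,d\phi}{1+\cos\phi}=\ln\frac{\Lambda}{|w|}+\frac\pi2-1 ,
$$

and every block obeys

$$
W\ge\sum_{ij,\mathbf q}|V_{ij,\mathbf q}|^2\left[\Big\langle\ln\frac{2|w|}{\Delta_{\rm 2SC}}\Big\rangle_{\mathbf v}-\Big(\frac\pi2-1\Big)\right].\tag{9}
$$

For two flavors the average is the usual quadratic GL coefficient,

$$
\alpha(q)=-1+\frac{\delta\mu}{2q}\ln\left|\frac{q+\delta\mu}{q-\delta\mu}\right|+\frac12\ln\frac{4|q^2-\delta\mu^2|}{\Delta_{\rm 2SC}^2}.\tag{10}
$$

Its minimum lies at $q=1.1997\,\delta\mu$ and equals $\ln(\delta\mu/\delta\mu_{\rm FF})$, with $\delta\mu_{\rm FF}=0.75444\,\Delta_{\rm 2SC}$. Therefore

$$
\overline W\ge S\,\ln\frac{\delta\mu}{e^{\pi/2-1}\,\delta\mu_{\rm FF}}.\tag{11}
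$$

Every nonzero condensate thus has a higher free energy than unpaired matter when

$$
\delta\mu>e^{\pi/2-1}\,\delta\mu_{\rm FF}=1.3351\ldots\,\Delta_{\rm 2SC}.\tag{12}
$$

This holds whatever the order of the transition, and it rules out the GL value $3.6\,\Delta_{\rm 2SC}$.

### C. Spectral representation of the free energy

To bound the amplitude we use the quasiclassical form of Eq. (4) (Eilenberger, 1968; Kosztin *et al.*, 1998). In weak coupling $H$ acts separately on each line $\mathbf x_0+s\mathbf v$, with $\xi\to-i\,d/ds$. The shifts $\delta$ and $\delta'$ are removed by $s$-dependent phases.

Let $n$ be the smaller of the numbers of particle and hole species in the block. The equation $H\psi=\pm i\omega\psi$, with $\omega>0$ and the appropriate sign, becomes

$$
\psi'=\mathcal A\psi,\qquad \mathcal A=\begin{pmatrix}\omega\,1_n&U^\dagger\\U&-\omega\end{pmatrix}.\tag{13}
$$

The Fourier components of $U(s)$ have moduli $|V_{ij,\mathbf q}|$ and frequencies $\pm2w$.

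Let $\Psi(s)$ be the $n$-column solution with $\Psi(0)=(1_n,0)^T$, and let $\Psi_1$ be its upper block. For a potential supported on $[0,L]$, the ratio of the determinants of $H\mp i\omega$ and $H_0\mp i\omega$ is the Jost determinant, whose modulus is $e^{-n\omega L}|\det\Psi_1(L)|$. We also have

$$
|E|-|E_0|=\frac1\pi\int_0^\infty d\omega\,\ln\frac{E^2+\omega^2}{E_0^2+\omega^2}.
$$

Equation (4) therefore reads

$$
W=\lim_{\Lambda\to\infty}\left[S\ln\frac{2\Lambda}{\Delta_{\rm 2SC}}-2\int_0^\Lambda\Gamma\,d\omega\right],\qquad
\Gamma=\lim_{L\to\infty}\frac{\langle\ln|\det\Psi_1(L)|\rangle_{\mathbf x_0,\mathbf v}}{L}-n\omega .\tag{14}
$$

The cutoff may be moved from $\xi$ to $\omega$. Indeed, only the second-order term diverges, and it gives $\ln(\Lambda/|w|)$ in both schemes.

With $\Sigma={\rm diag}(1_n,-1)$, Eq. (13) gives $(\Psi^\dagger\Sigma\Psi)'=2\omega\Psi^\dagger\Psi\ge2\omega\Psi^\dagger\Sigma\Psi$. Hence $\Psi^\dagger\Sigma\Psi\ge e^{2\omega s}$, and

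$$
e^{2\omega s}\le\Psi_1^\dagger\Psi_1\le\Psi^\dagger\Psi\le2\Psi_1^\dagger\Psi_1 .\tag{15}
$$

We now show that, for a scalar block, each crystal defines a positive measure $\sigma$, independent of $t$, such that

$$
W(t)=\int d\sigma(E)\,\ln\frac{2|E-t|}{\Delta_{\rm 2SC}},\qquad\int d\sigma=S.\tag{16}
$$

*Proof:* In a scalar block $t$ shifts the whole spectrum. Up to a phase, $\Psi_1(L)$ is then an entire function of $z=t+i\omega$. By Eq. (15), $L^{-1}\ln|\Psi_1(L)|-\omega$ is harmonic and nonnegative for $\omega>0$. By Harnack's theorem the same holds for the averaged limit $\Gamma$.

At large $\omega$ perturbation theory gives $\Gamma\simeq S/(2\omega)$. The Herglotz representation is therefore

$$
\Gamma=\frac12\int d\sigma(E)\,\frac{\omega}{(E-t)^2+\omega^2},\qquad\int d\sigma=S .
$$

The bracket in Eq. (14) becomes the integral over $d\sigma$ of

$$
\ln\frac{2|E-t|}{\Delta_{\rm 2SC}}-\frac12\ln\Big[1+\frac{(E-t)^2}{\Lambda^2}\Big].
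$$

Monotone convergence as $\Lambda\to\infty$ gives Eq. (16). Q.E.D.

On a single line, Eq. (16) is a variant of known trace formulas for one-dimensional operators (Thouless, 1972; Zakharov and Shabat, 1973; Johnson and Moser, 1982). What matters here is its linearity in $\sigma$, which survives the average over lines.

### D. Condensation energy and lower end of the window

Take $0<r\le R$ and set $\tau(\vartheta)=|R+re^{i\vartheta}|$. Suppose that the average $\bar\tau$ over $\vartheta$ satisfies

$$
\bar\tau\ge\delta\mu .\tag{17}
$$

Then every two-flavor condensate obeys

$$
\overline W\ge\ell\,S-K,\qquad \ell=\frac12\ln\frac{4Rr}{\Delta_{\rm 2SC}^2},\qquad K=R^2+r^2-\delta\mu^2 .\tag{18}
$$

*Proof:* The function ${\rm Tr}|H|$ is convex in $t$. The unpaired term in Eq. (4) contributes $\frac12\int d\xi\,(|\xi-t|+|\xi+t|)=t^2+{\rm const}$. Hence $W(t)-t^2$ is concave.

Choose $\vartheta$ uniformly, and let a random variable equal $\pm\tau(\vartheta)$ with probabilities $\frac12(1\pm\delta\mu/\bar\tau)$. Its mean is $\delta\mu$ and its mean square is $R^2+r^2$. Apply Jensen's inequality to this variable and to its negative, and average the two results. With Eq. (16),

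$$
\overline W\ge\delta\mu^2-R^2-r^2+\frac12\int d\sigma(E)\int_0^{2\pi}\frac{d\vartheta}{2\pi}\ln\frac{4|E^2-\tau^2|}{\Delta_{\rm 2SC}^2}.
$$

Now $E^2-\tau^2=Rr(y-2\cos\vartheta)$ with $y$ real. Writing $y=\zeta+1/\zeta$ with $|\zeta|\ge1$, the average of $\ln|y-2\cos\vartheta|$ is $\ln|\zeta|\ge0$. The last term is thus at least $\ell S$. Q.E.D.

Choosing $\ell\ge0$ bounds the condensation energy by $K$. Choosing $\ell>0$ gives $S\le K/\ell$ for every state that does at least as well as unpaired matter.

Parseval's identity for $(1+\rho e^{i\vartheta})^{1/2}$, with $\rho=r/R$, gives $\bar\tau\ge R(1+\rho^2/4+\rho^4/64)$. Condition (17) is therefore met by

$$
R=\frac{\delta\mu}{1+\rho^2/4+\rho^4/64},\qquad r=\rho R,\qquad 0<\rho\le1,\tag{19}
$$

which is the choice used in the tables.

The choice $R=r=\Delta_{\rm 2SC}/2$ has $\bar\tau=2\Delta_{\rm 2SC}/\pi$. It gives $\overline W\ge\delta\mu^2-\Delta_{\rm 2SC}^2/2$, which is the value in the homogeneous phase. Thus the 2SC phase is a global minimum for

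$$
\delta\mu\le\frac2\pi\,\Delta_{\rm 2SC}.\tag{20}
$$

For larger mismatch we set $4Rr=\Delta_{\rm 2SC}^2$ and $\bar\tau=\delta\mu$. In terms of the complete elliptic integral $\mathrm E(k)$, this gives

$$
\overline W\ge\delta\mu^2-\Delta_{\rm 2SC}^2\Big(\frac1{k^2}-\frac12\Big),\qquad \delta\mu=\frac{2\Delta_{\rm 2SC}}{\pi}\,\frac{\mathrm E(k)}k .\tag{21}
$$

The right-hand side behaves as $-\Delta_{\rm 2SC}^4/(32\,\delta\mu^2)$ at large mismatch. It is the known energy of the soliton lattice in a one-dimensional Fermi gas (Buzdin and Tugushev, 1983; Machida and Nakanishi, 1984), where the threshold (20) also appears. Equation (21) shows that no three-dimensional crystal can do better.

Let $\delta\mu_-$ be the mismatch at which the homogeneous phase stops being the ground state, and $\delta\mu_+$ the one beyond which no pairing is favored. Together with the classical results, Eqs. (12) and (20) give

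$$
0.636\le\frac{\delta\mu_-}{\Delta_{\rm 2SC}}\le0.708,\qquad 0.754\le\frac{\delta\mu_+}{\Delta_{\rm 2SC}}\le1.336 .\tag{22}
$$

### E. Testing the smearing procedure

At $\delta\mu=\Delta_{\rm 2SC}/\sqrt2$ the choice $\rho=0.6$ has $\ell>0$ and gives $\overline W\ge-0.0703\,\Delta_{\rm 2SC}^2$. Casalbuoni *et al.* (2004) report $\overline W/\Delta_{\rm 2SC}^2=-0.08$, $-0.11$ and $-0.09$ for the strip, bcc and fcc. All three values violate the bound. (We quote the original paper. The entries in Table I of Anglani *et al.* (2014), read with their heading, are four times larger.)

Table I shows that the gaps at the claimed transitions are excluded by wider margins. In contrast, the bcc solution of Cao, He and Zhuang (2015) has $S\approx0.06\,\Delta_{\rm 2SC}^2$ at its transition and is compatible with our bounds.

**TABLE I.** Mean square gap $S/\Delta_{\rm 2SC}^2$ at the transitions found by the smearing procedure, and the bound $K/\ell$ in the same units.

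| Structure | $\delta\mu/\Delta_{\rm 2SC}$ | Smearing | $\rho$ | Upper bound |
|---|---|---|---|---|
| strip | 0.83 | 1.31 | 0.70 | 0.58 |
| bcc | 1.22 | 1.11 | 0.30 | 0.24 |
| fcc | 1.32 | 0.98 | 0.25 | 0.20 |

### F. Condensed matter and ultracold fermionic systems

The results above also apply to a weakly coupled two-component gas with $s$-wave pairing and no orbital field. The proof of Eq. (18) does not use the shape of the Fermi surface. For a circular Fermi line the minimum of the average in Eq. (9) is $\ln(\delta\mu/\Delta_0)$, where $\Delta_0$ is the gap at zero mismatch. In two dimensions, therefore, $\delta\mu_+\le e^{\pi/2-1}\Delta_0<1.77\,\Delta_0$.

## III. THE THREE-FLAVOR INHOMOGENEOUS PHASES

### A. Neutrality

As usual, we treat the strange quark mass as a shift of the strange quark chemical potential. Neutral unpaired matter then has $\mu_e=M_s^2/(4\mu)$ and $\mu_3=\mu_8=0$. The mismatches are

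$$
\delta\mu_2=\delta\mu_3=\delta\mu=\frac{M_s^2}{8\mu},\qquad\delta\mu_1=2\delta\mu,\tag{23}
$$

and the homogeneous gaps are related by $\Delta_{\rm 2SC}=2^{1/3}\Delta_{\rm CFL}$.

A crystal with a large gap is neutral at different values of $\mu_e,\mu_3,\mu_8$, but this does not affect a lower bound. At fixed $\Delta_I(\mathbf x)$, the free energy is the ground state energy of a Hamiltonian linear in these potentials, so it is concave in them. The neutrality conditions make it stationary, hence maximal. The free energy of a neutral crystal is therefore at least that of the same condensate at the unpaired values. A lower bound on $\Omega-\Omega_n$ obtained with Eq. (23) thus holds for all neutral states.

### B. Upper end of the LOFF window

Let $S_I$ be the space average of $|\Delta_I|^2$. Each $\Delta_I$ occurs in four entries of the gap matrix, all with mismatch $\delta\mu_I$. Equation (9) gives

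$$
\Omega-\Omega_n\ge\frac{2\mu^2}{\pi^2}\sum_IS_I\ln\frac{\delta\mu_I}{e^{\pi/2-1}\delta\mu_{\rm FF}} .
$$

No condensate of the form (1) is favored over unpaired matter when

$$
\frac{M_s^2}{\mu}>8\,e^{\pi/2-1}\,\delta\mu_{\rm FF}=13.457\ldots\,\Delta_{\rm CFL}.\tag{24}
$$

We have not assumed that $\Delta_1=0$, nor any relation between $\Delta_2$ and $\Delta_3$.

### C. Condensation energy

The quark pairs $(ug,dr)$, $(ub,sr)$ and $(db,sg)$ give two scalar blocks each, to which Eq. (18) applies. The quarks $(ur,dg,sb)$ give one block with

$$
V=\begin{pmatrix}0&\Delta_3&\Delta_2\\\Delta_3&0&\Delta_1\\\Delta_2&\Delta_1&0\end{pmatrix}.\tag{25}
$$

Here the mismatches are not a common shift of the spectrum, so a different argument is needed. We prove that, for any block and any $m>0$,

$$
W\ge\sum_{ij,\mathbf q}|V_{ij,\mathbf q}|^2\left[\ln\frac m{\Delta_{\rm 2SC}}+\frac3{16}\ln\frac{8h_{ij}^2}{m^2}\right]-\frac{n\,m^2}2,\qquad h_{ij}=\frac{\delta_i-\delta'_j}2 .\tag{26}
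$$

The proof follows the growing solutions of Eq. (13) along a line, in the spirit of the Riccati method of Schopohl (1998).

*Proof:* Let $Q=\Psi(\Psi^\dagger\Psi)^{-1}\Psi^\dagger$ be the projector on these solutions. Let $Q_1$ be its upper left block and $Z$ its lower left block. Since $\mathcal A$ is Hermitian,

$$
\tfrac12(\ln\det\Psi^\dagger\Psi)'={\rm tr}\,Q\mathcal A,\qquad Q'=(1-Q)\mathcal AQ+Q\mathcal A(1-Q).
$$

In this proof $\langle\cdots\rangle$ denotes the average over $s$, $\mathbf x_0$ and $\mathbf v$. Derivatives of bounded functions average to zero. By Eq. (15) and ${\rm tr}\,Q=n$,

$$
\Gamma+n\omega=\big\langle\omega\,{\rm tr}(2Q_1-1)+2{\rm Re}\,{\rm tr}\,U^\dagger Z\big\rangle .
$$

Set $x=\sqrt{\omega^2+m^2}$. The relation $Q^2=Q$ gives $(2Q_1-1)^2=1-4Z^\dagger Z$. Applying $\omega y\le xy^2/2+\omega^2/(2x)$ to the eigenvalues of $2Q_1-1$, we get

$$
\Gamma\le\frac{n(x-\omega)^2}{2x}+\big\langle2{\rm Re}\,{\rm tr}\,U^\dagger Z-2x\|Z\|^2\big\rangle .\tag{27}
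$$

Next, the equation for $Q'$ implies

$$
{\rm tr}\,Q'^2={\rm tr}\,\mathcal AQ'=\omega\,({\rm tr}\,\Sigma Q)'+2{\rm Re}\,{\rm tr}\,U^\dagger Z'.
$$

Also ${\rm tr}\,Q'^2\ge2\|Z'\|^2$. Therefore

$$
\big\langle{\rm Re}\,{\rm tr}\,U^\dagger Z'-\|Z'\|^2\big\rangle\ge0 .\tag{28}
$$

Add $\lambda=1/(2x)$ times Eq. (28) to the right-hand side of Eq. (27). Let $Y$ be the finite Fourier sum that solves $2xY-\lambda Y''=U-\lambda U'/2$. After an integration by parts, the averaged terms equal

$$
\big\langle2x\|Y\|^2+\lambda\|Y'\|^2\big\rangle-\big\langle2x\|Z-Y\|^2+\lambda\|Z'-Y'\|^2\big\rangle .
$$

We drop the second average. In the first, each Fourier component of $U$ enters with weight $(1+\lambda^2w^2)/(2x+4\lambda w^2)$. Thus

$$
\Gamma\le\frac{n(x-\omega)^2}{2x}+\sum_{ij,\mathbf q}|V_{ij,\mathbf q}|^2\Big\langle\frac1{2x}-\frac38\,\frac{w^2}{x(x^2+w^2)}\Big\rangle_{\mathbf v}.\tag{29}
$$

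The integrals needed in Eq. (14) are

$$
\int_0^\infty\frac{(x-\omega)^2}{x}\,d\omega=\frac{m^2}2,\qquad
\int_0^\Lambda\frac{d\omega}x\simeq\ln\frac{2\Lambda}m,\qquad
\int_0^\infty\frac{w^2\,d\omega}{x(x^2+w^2)}=\theta\tanh\theta ,
$$

where $\sinh\theta=|w|/m$. They give

$$
W\ge\sum_{ij,\mathbf q}|V_{ij,\mathbf q}|^2\Big[\ln\frac m{\Delta_{\rm 2SC}}+\frac34\langle\theta\tanh\theta\rangle_{\mathbf v}\Big]-\frac{nm^2}2 .\tag{30}
$$

It remains to bound the angular average. We have

$$
\theta\tanh\theta\ge\tfrac12\ln\cosh2\theta=\tfrac12\ln(1+2w^2/m^2).
$$

Indeed, both sides vanish at $\theta=0$, and the derivative of their difference is $(1-\tanh^2\theta)\,[\theta-\tanh\theta/(1+\tanh^2\theta)]\ge0$.

Finally, pair the directions $\pm\mathbf v$. With $k=\mathbf q\cdot\mathbf v$, $h=h_{ij}$ and $c=2/m^2$,

$$
[1+c(h+k)^2][1+c(h-k)^2]=[1+c(k^2-h^2)]^2+4ch^2\ge4ch^2 .
$$

So $\langle\theta\tanh\theta\rangle_{\mathbf v}\ge\frac14\ln(8h^2/m^2)$, and Eq. (26) follows. Q.E.D.

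We can now add all the blocks. Let $\ell_I$ and $K_I$ be given by Eqs. (18) and (19), with mismatch $\delta\mu_I$ and parameter $\rho_I$. Then

$$
\frac{\pi^2}{\mu^2}(\Omega-\Omega_n)\ge\sum_I\big(C_IS_I-K_I\big)-\frac{n\,m^2}4,\qquad
C_I=\ell_I+\ln\frac m{\Delta_{\rm 2SC}}+\frac3{16}\ln\frac{8\,\delta\mu_I^2}{m^2}.\tag{31}
$$

In general $n=3$. If $\Delta_1=0$, the block (25) splits into two blocks that have $n=1$ each. In that case Eq. (31) holds with $n=2$ and without the $I=1$ term.

Any parameters with all $C_I\ge0$ bound the condensation energy by $(\mu^2/\pi^2)(\sum_IK_I+nm^2/4)$.

### D. Testing the Ginzburg-Landau approximation

The CubeX and 2Cube45z structures have $\Delta_1=0$. The second consists of 16 plane waves with a common amplitude $\Delta$. For it, Rajagopal and Sharma (2006, Table II) find a first-order transition at $\alpha_*=0.310$ with $\Delta_*=0.328\,\delta\mu$. These two numbers fix their sextic polynomial,

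$$
\Omega_{\rm GL}-\Omega_n=\frac{32\mu^2\Delta^2}{\pi^2}\Big[\ln\frac{\delta\mu}{\delta\mu_{\rm FF}}-\alpha_*+\alpha_*\Big(1-\frac{\Delta^2}{\Delta_*^2}\Big)^2\Big].\tag{32}
$$

Table II compares its minimum with Eq. (31).

**TABLE II.** Condensation energies in units of the CFL value $3\mu^2\Delta_{\rm CFL}^2/\pi^2$. The parameters are $\rho_2=\rho_3=\rho$, $\rho_1$ and $\bar m^2=m^2/\Delta_{\rm 2SC}^2$. In each case all $C_I$ are positive, and the bound is rounded upward.

| $M_s^2/(\mu\Delta_{\rm CFL})$ | GL, 2Cube45z | Bound, $\Delta_1=0$ | $(\rho,\bar m^2)$ | Bound, any $\Delta_1$ | $(\rho,\rho_1,\bar m^2)$ |
|---|---|---|---|---|---|
| 6.4 | 0.45 | 0.231 | (0.8, 0.54) | 0.306 | (0.9, 0.10, 0.51) |
| 8.0 | 0.35 | 0.155 | (0.5, 0.32) | 0.202 | (0.6, 0.08, 0.26) |
| 10.4 | 0 | 0.104 | (0.3, 0.21) | 0.134 | (0.35, 0.05, 0.17) |

In the first two rows the GL value is about twice the largest one possible for $\Delta_1=0$. It cannot be reached by changing the structure, or by adding $ds$ pairing. The first row also applies to CubeX, since the two GL curves cross there.

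The endpoint of Eq. (2) can be tested directly. At $M_s^2/\mu=10.4\,\Delta_{\rm CFL}$, with $\Delta_1=0$, $\rho=0.5$ and $\bar m^2=0.6$, Eq. (31) gives

$$
\frac{\pi^2}{\mu^2}(\Omega-\Omega_n)\ge0.558\,(S_2+S_3)-0.525\,\Delta_{\rm 2SC}^2 .\tag{33}
$$

A favored 2Cube45z crystal must then have $\Delta<0.24\,\delta\mu$. The GL solution has $\Delta=0.328\,\delta\mu$ and is supposed to be degenerate with unpaired matter. By Eq. (33) it lies *above* unpaired matter by more than a quarter of the CFL condensation energy.

The GL approximation is therefore not conservative for the favored crystals. It overestimates the condensation energy inside the window and the gap at its end.

## IV. ASTROPHYSICS

Within the model, Eq. (24) is a necessary condition for a crystalline region in a compact star, whatever its structure. For $M_s=300$ MeV and $\mu=400$ MeV it requires $\Delta_{\rm CFL}>16.7$ MeV.

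Equation (31) limits the effect of the crystal on the equation of state. For $\mu=500$ MeV, $\Delta_{\rm CFL}=25$ MeV and $M_s^2/\mu=200$ MeV, Table II shows that no crystal raises the pressure by more than $1.3$ MeV/fm$^3$.

The shear modulus of Mannarelli, Rajagopal and Sharma (2007) is a leading-order expression proportional to $\mu^2\Delta^2$. At the endpoint of Eq. (2), the allowed $\Delta^2$ for 2Cube45z is at most about half the GL value. Estimates of the rigidity that use GL gaps should be revisited accordingly. We have not bounded the shear modulus itself beyond leading order.

## V. CONCLUSION

We have bounded the weak-coupling mean field free energy of crystalline color superconductors without choosing a structure and without expanding in the gap. Both ends of the two-flavor window are now bracketed, and the three-flavor window has a proven upper limit. The limits on the energy and on the gap exclude the smearing solutions for the strip, bcc and fcc. They also exclude the three-flavor GL solutions at the points tested.

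The bounds do not identify the favored crystal, and the upper limits on the window are probably far from sharp. The constants $1.336$ and $13.46$ lie above the published endpoints $1.32$ and $10.4$. We have shown that the states claimed at those endpoints are not favored, but not that every weaker crystal is absent there. The numerical bcc results suggest that the true two-flavor limit is near $0.8\,\Delta_{\rm 2SC}$.

Since Eq. (7) is optimal for a general matrix $V$, closing this gap requires more information. One possibility is to use the fact that quarks moving in all directions see the same local amplitude. Corrections in $\Delta/\mu$, gauge fields and fluctuations beyond mean field also remain to be included.

## LIST OF SYMBOLS AND ABBREVIATIONS

- **bcc, fcc:** body-centered and face-centered cube
- **CFL:** color-flavor locked
- **GL:** Ginzburg-Landau
- **LOFF:** Larkin-Ovchinnikov-Fulde-Ferrell
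- **2SC:** two-flavor color superconducting
- $S$, $S_I$: mean square gap
- $W$: reduced free energy of a Nambu-Gorkov block
- $\delta\mu_I$: half the Fermi momentum difference in channel $I$
- $\Omega_n$: free energy of unpaired matter
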